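\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\CC{\mathbb C}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\PP{\mathbb P}
\def\Ascr{\mathcal A}\def\Dscr{\mathcal D}\def\Hscr{\mathcal H}\def\Iscr{\mathcal I}
\def\Oscr{\mathcal O}\def\Sscr{\mathcal S}\def\Tscr{\mathcal T}
\def\aa{\mathbf a}
\def\pt{[\mathrm{pt}]}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\PGL}{PGL}
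\DeclareMathOperator{\Sym}{Sym}

\title[Infinitely many components modulo autoequivalences]{Infinitely many components of Stab(X) modulo autoequivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a smooth projective threefold $X$ such that $\Stab(X)$ has infinitely many connected components, no two of which are related by an autoequivalence of $\Dscr^b(X)$. In every dimension $n\geq4$ we construct such a variety with ample canonical class. We also give explicit threefolds with ample canonical class and arbitrarily many inequivalent components. So disconnectedness requires neither spherical objects nor non-standard autoequivalences. All these components satisfy the support property on the whole numerical Grothendieck group. Finally, for numerical locally finite stability conditions without the support property, we show that every smooth projective surface has a blow-up with infinitely many inequivalent components. Dimension two is the smallest possible.
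\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Components modulo autoequivalences}
The first smooth projective varieties with a disconnected space of Bridgeland stability conditions were found by Nordskova \cite{Nor}. She proved that $\Stab(X)$ has infinitely many components when $X$ is a very general quintic threefold, a suitable symmetric quintic, or a certain weak Fano threefold. Ouchi and Yoshida \cite{OY} extended this to general complete intersection Calabi--Yau threefolds, to some Calabi--Yau and weak Fano varieties of odd dimension, and to products.

In each of these infinite families the components are translates of a single one under spherical twists, so they are identified in $\Stab(X)/\Aut\Dscr^b(X)$. Call two components \emph{equivalent} if an autoequivalence maps one to the other. Concerning this quotient, \cite[Remark 2.6]{Nor} sketches the construction of a Fano fivefold with two inequivalent components.

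Our main result is Theorem \ref{thm:main}: \emph{for every $n\geq3$ there is a smooth projective $n$-fold $X$ such that $\Stab(X)$ has infinitely many pairwise inequivalent components, all satisfying the full support property. For $n\geq4$ one can take $K_X$ ample.} The threefold is the blow-up of $S\times B$ along the diagonal copy of $B$, where $S$ is a Kummer surface and $B\subset S$ is a very general hyperplane section.

In dimension three we also obtain examples with ample canonical class. By Theorem \ref{thm:ample}, \emph{for every $m\geq3$ there is a smooth hypersurface of bidegree $(2^m,3)$ in $\PP^3\times\PP^1$ with at least $3m+1$ inequivalent components.} A variety with ample canonical class has only standard autoequivalences \cite{BO} and no spherical objects. To our knowledge it was not known that its stability space can be disconnected.

The components are obtained as follows. Let $f:X\to Y$ contract disjoint rational curves $C_1,\dots,C_r$ with negative normal bundles, and put $\Sscr_i=\Oscr_{C_i}(-1)$. In \S\ref{sec:lift} we lift a stability condition from the singular variety $Y$ to $X$ in infinitely many ways: for every $\aa\in\ZZ^r$ there is a lift $\sigma_\aa$ in which all the objects $\Sscr_i[2a_i]$ are stable of phase $1$ (Theorem \ref{thm:lift}). For $(-1,-1)$-curves such shifts are produced by spherical twists, but our construction also applies when $K_X\cdot C_i>0$. In \S\ref{sec:main} we attach to a component a subgroup of $\Aut(\CC)$ which depends only on its equivalence class. Our varieties have infinitely many contractions, whose exceptional curves are defined over fields of unbounded degree. This forces infinitely many different subgroups to occur.

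Several ideas come from earlier work. Separating components by a numerically trivial, possibly semi-linear, symmetry is the method of \cite{Nor,OY}. The stability condition on $Y$ and its mass-Hom bound are provided by \cite{Li,LLL}. The notion of a mass-Hom bound is due to Halpern-Leistner and Robotis \cite{HLR}, and Cheng \cite{Cheng} observed that it implies full support. Our hearts are glued as in \cite{BBD} and generalise Bridgeland's perverse sheaves \cite{BrFlops}. For related stability conditions near contractions or massless objects see \cite{Toda,TX,BPPW}.

\subsection{Surfaces}
The stability space of a smooth projective curve is connected \cite{BrStab,Macri,Okada}, and all the examples of \cite{Nor,OY} have dimension at least three. In \S\ref{sec:surfaces} we settle the remaining dimension for the space of numerical locally finite stability conditions, which is the space considered in \cite{Nor}. By Corollary \ref{cor:surfaces}, \emph{every smooth projective surface has a blow-up $X$ such that $\Stab(X)$ has infinitely many pairwise inequivalent components.} The blow-up of $\PP^2$ in $16$ very general points is an example. The mechanism here is different, and these components do \emph{not} satisfy the full support property.

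We leave two questions open. We do not know whether a surface can have two components with full support. We also do not know whether a single threefold with ample canonical class can have infinitely many inequivalent ones.

\subsection{Conventions and notation}
We work over $\CC$, and functors between derived categories are derived. We write $\Stab(X)$ for the space of numerical locally finite stability conditions on $\Dscr^b(X)$, see \cite{BrStab}. A stability condition is \emph{full} if it satisfies the support property with respect to $K_{num}(X)$. Full stability conditions form a union of components of $\Stab(X)$. Hence the results of \S\ref{sec:lift} and \S\ref{sec:main} also hold if the support property is included in the definition.

The group $\Aut\Dscr^b(X)$ consists of the $\CC$-linear exact autoequivalences. An autoequivalence is \emph{numerically trivial} if it acts as the identity on $K_{num}(X)$. If $X$ is defined over $k\subset\CC$, then each $\theta\in\Aut(\CC/k)$ induces a semi-linear autoequivalence $\Phi_\theta$, which acts on $\Stab(X)$ by a homeomorphism \cite[\S3]{Sosna}. We write $\hom$ for $\dim\Hom$ and $\Hscr^j$ for cohomology sheaves. The mass $m_\sigma(E)$ is the sum of the numbers $|Z(A)|$ over the Harder--Narasimhan factors $A$ of $E$.

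We use the following standard criterion \cite[Proposition 4.10]{MS}: a stability function on a noetherian heart has the Harder--Narasimhan property if its imaginary part has discrete image.

\section{Stability conditions from small contractions}\label{sec:lift}

\subsection{The statement}
By a \emph{curve contraction} we mean a birational morphism $f:X\to Y$ from a smooth projective variety to a normal projective variety with the following property. It contracts disjoint smooth rational curves $C_1,\dots,C_r$ with $H^0(N_{C_i/X})=0$, and it is an isomorphism elsewhere. We put $\Sscr_i:=\Oscr_{C_i}(-1)$, and call a complex $E$ \emph{null} if $f_*E=0$.

\begin{lemma}\label{lem:null}
One has $f_*\Oscr_X=\Oscr_Y$ and $\Ext^1(\Sscr_i,\Sscr_i)=0$. The null coherent sheaves are the direct sums of the $\Sscr_i$.
\end{lemma}

\begin{proof}
Let $C=C_i$, with ideal $\Iscr$ and normal bundle $N$. Then $N^\vee$ is a sum of line bundles of positive degree. Thus $H^1(\Sym^lN^\vee)=0$ for all $l$, and $R^1f_*\Oscr_X=0$ by the theorem on formal functions. The second claim follows from $H^1(\Oscr_C)=H^0(N)=0$.

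Let $F$ be a null sheaf supported on $C$. Then $H^0(F)=H^1(F)=0$. Hence $H^1(F/\Iscr F)=0$, so $F/\Iscr F$ is a sum of a torsion sheaf on $C$ and line bundles of degree at least $-1$. For $l\geq1$ the sheaf $\Iscr^lF/\Iscr^{l+1}F$ is a quotient of $\Sym^lN^\vee\otimes F/\Iscr F$, so it is globally generated. If $\Iscr F\neq0$, the last non-zero $\Iscr^lF$ would therefore give a section of $F$. So $F$ is a sheaf on $C\cong\PP^1$ without cohomology, i.e.\ a sum of copies of $\Oscr_C(-1)$.
\end{proof}

Since the fibres of $f$ have dimension at most one, there are exact sequences
\begin{equation}\label{eq:leray}
0\to R^1f_*\Hscr^{j-1}(E)\to\Hscr^j(f_*E)\to R^0f_*\Hscr^j(E)\to0.
\end{equation}
In particular, a complex is null if and only if its cohomology sheaves are null.

Fix a closed embedding $\iota:Y\hookrightarrow\PP^e$. We use the stability conditions of \cite{Li} and \cite[\S1.6 and Theorem 1.3]{LLL}, with rational parameters. These results provide a stability condition $\sigma_\PP$ on $\PP^e$, with central charge in $\QQ+\sqrt{-1}\QQ$, and a stability condition $\sigma_Y=(Z_Y,\Ascr_Y)$ on $\Dscr^b(Y)$. An object $G$ is $\sigma_Y$-semistable of phase $\phi$ exactly when $\iota_*G$ is $\sigma_\PP$-semistable of phase $\phi$, and $Z_Y(G)=Z_\PP(\iota_*G)$. Moreover, for every perfect complex $P$ on $Y$ there is a constant $c_P$ such that
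\begin{equation}\label{eq:masshom}
\hom(P,G)\leq c_P\,m_{\sigma_Y}(G)\quad\text{for all }G\in\Dscr^b(Y).
\end{equation}

We record three further properties.
\begin{itemize}
\item The heart $\Ascr_Y$ is noetherian, because $Z_Y$ is discrete \cite[Proposition 5.0.1]{AP}.
\item The cohomology sheaves of the objects of $\Ascr_Y$ lie in a fixed bounded range of degrees. Indeed, this holds for every bounded heart on $\PP^e$, by Serre duality and Beilinson's resolution.
\item The stability condition $\sigma_\PP$ is invariant under $\PGL(e+1,\CC)$ by \cite[Theorem 3.5.1]{Pol}. It is also invariant under $\Aut(\CC)$. Indeed, it is induced from the $e$-th power of an elliptic curve, which we take over $\QQ$, and there it is determined by its central charge and the phase of the points \cite[Theorem 5.1]{Li}.
\end{itemize}

\begin{theorem}\label{thm:lift}
Let $f:X\to Y$ be a curve contraction. For every $\aa\in\ZZ^r$ there is a full stability condition $\sigma_\aa\in\Stab(X)$ with the following properties.
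\begin{enumerate}
\item The $\sigma_\aa$-stable objects $E$ of phase $1$ with $Z_Y(f_*E)=0$ are exactly the objects $\Sscr_i[2a_i]$.
\item Let $\Phi$ be a numerically trivial, possibly semi-linear, automorphism of $X$ which covers a (semi-linear) automorphism of $\PP^e$. Write $\Phi(\Sscr_i)=\Sscr_{\rho(i)}$. Then $\Phi$ fixes $\sigma_\aa$ if and only if $a_{\rho(i)}=a_i$ for all $i$.
\end{enumerate}
\end{theorem}

For the rest of this section fix $\aa$ and put $\Tscr_i:=\Sscr_i[2a_i]$.

\subsection{The heart}
Let $(\Dscr_Y^{\leq0},\Dscr_Y^{\geq0})$ be the t-structure with heart $\Ascr_Y$. Define subcategories of $\Dscr^b(X)$ by
\begin{align*}
\Dscr^{\leq0}&:=\{E\mid f_*E\in\Dscr_Y^{\leq0},\ \Hom(E,\Tscr_i[j])=0\text{ for all }i\text{ and all }j<0\},\\
\Dscr^{\geq0}&:=\{E\mid f_*E\in\Dscr_Y^{\geq0},\ \Hom(\Tscr_i[j],E)=0\text{ for all }i\text{ and all }j>0\}.
\end{align*}
For $E\in\Dscr^b(X)$ consider the triangle of bounded above complexes
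\begin{equation}\label{eq:counit}
f^*f_*E\to E\to N_E.
\end{equation}
The complex $N_E$ is null, so its canonical filtration has pieces $\Tscr_i[j]^{\oplus n_{ij}}$ with $n_{ij}$ finite. By adjunction $\Hom(N_E,\Tscr_i[j])=\Hom(E,\Tscr_i[j])$. Looking at the top cohomology sheaf along each $C_i$, we see that $n_{ij}=0$ for $j<0$ if $E\in\Dscr^{\leq0}$.

\begin{lemma}\label{lem:heart}
The pair $(\Dscr^{\leq0},\Dscr^{\geq0})$ is a bounded t-structure. Its heart $\Ascr$ has the following properties.
\begin{enumerate}
\item The functor $f_*:\Ascr\to\Ascr_Y$ is exact. The $\Tscr_i$ are simple in $\Ascr$, and the null objects of $\Ascr$ are their direct sums.
\item For $E\in\Ascr$, every subobject of $f_*E$ is of the form $f_*F$ with $F\subset E$.
\item $\Ascr$ is noetherian.
\item The cohomology sheaves of the objects of $\Ascr$ lie in a fixed bounded range of degrees.
\end{enumerate}
\end{lemma}

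\begin{proof}
Let $E\in\Dscr^{\leq0}$ and $F\in\Dscr^{\geq1}$. Then $\Hom(f^*f_*E,F)=\Hom(f_*E,f_*F)=0$. Also $\Hom(N_E,F)=0$, because $F$ is bounded and $N_E$ is built from the $\Tscr_i[j]$ with $j\geq0$. Hence $\Hom(E,F)=0$.

Next take any $E\in\Dscr^b(X)$ and a morphism $G\to f_*E$ with $G\in\Dscr_Y^{\leq0}$. For $l\gg0$ the adjoint morphism $f^*G\to E$ factors through the standard truncation $\widetilde G:=\tau_{\geq-l}f^*G$. By \eqref{eq:leray} the discarded cohomology sheaves are null, so $f_*\widetilde G=G$. For $l\gg0$ and $j<0$ we have
\[
\Hom(\widetilde G,\Tscr_i[j])=\Hom(f^*G,\Tscr_i[j])=0.
\]
Thus $\widetilde G\in\Dscr^{\leq0}$.

Apply this to the $\Dscr_Y^{\leq0}$-truncation $G$ of $f_*E$, and let $Q$ be the cone of $\widetilde G\to E$. Then $f_*Q\in\Dscr_Y^{\geq1}$. If $Q\notin\Dscr^{\geq1}$, let $j\geq0$ be the largest integer for which some $\Hom(\Tscr_i[j],Q)$ is non-zero. Replace $Q$ by the cone of the evaluation map
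\[
\bigoplus_i\Hom(\Tscr_i[j],Q)\otimes\Tscr_i[j]\to Q.
\]
The $\Tscr_i$ are orthogonal and satisfy $\Ext^{<0}=0$, $\Hom=\CC$ and $\Ext^1=0$. So the new $Q$ receives no morphisms from $\Tscr_i[j']$ with $j'\geq j$. After finitely many steps $Q\in\Dscr^{\geq1}$. The fibre of $E\to Q$ is an iterated extension of $\widetilde G$ and objects $\Tscr_i[j]$ with $j\geq0$, so it lies in $\Dscr^{\leq0}$. We have a t-structure, and it is bounded because $X$ is smooth.

Claim (1) follows from the definition and Lemma \ref{lem:null}. For (2), given $G\subset f_*E$, let $F$ be the image of $H^0_\Ascr(\widetilde G)\to E$.

For (3), let $E_1\subset E_2\subset\dots\subset E$. Since $\Ascr_Y$ is noetherian, we may assume that $f_*E_l$ is constant. Then $E_l/E_1$ is a null subobject of $E/E_1$, so its length is at most $\sum_i\hom(\Tscr_i,E/E_1)$.

For (4), by \eqref{eq:leray} the cohomology sheaves of $E\in\Ascr$ are null outside a fixed range. A null top cohomology sheaf in very high degree would give a non-zero morphism $E\to\Tscr_i[j]$ with $j<0$. Similarly, a null bottom cohomology sheaf in very low degree would give $\Tscr_i[j]\to E$ with $j>0$.
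\end{proof}

Call $E\in\Ascr$ \emph{pure} if $\Hom(\Tscr_i,E)=0$ for all $i$. Subobjects of pure objects are pure. Every $E\in\Ascr$ has a maximal null subobject, and the quotient by it is pure. The next lemma is the main estimate. Fix an ample line bundle $L$ on $X$.

\begin{lemma}\label{lem:estimate}
For every $V\in\Dscr^b(X)$ there is a constant $c$ such that all pure $E\in\Ascr$ satisfy
\[
\sum_j\hom(V,E[j])\leq c\,m_{\sigma_Y}(f_*E).
\]
\end{lemma}

\begin{proof}
Say that a quantity depending on $E$ is \emph{controlled} if it is at most a constant multiple of $m_{\sigma_Y}(f_*E)$. We first show that
\begin{equation}\label{eq:step1}
\hom(V,f^*f_*E[j])\text{ is controlled for every fixed $V$ and $j$.}
\end{equation}
By the projection formula this number is $\dim H^j(Y,f_*V^\vee\otimes f_*E)$. Take a bounded above resolution of $f_*V^\vee$ by vector bundles, and let $P$ be its stupid truncation in a very negative degree. Replacing $f_*V^\vee$ by $P$ does not change $H^j$. The degree of truncation can be chosen independently of $E$, since $f_*E\in\Ascr_Y$. Now apply \eqref{eq:masshom} to $P^\vee[-j]$.

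Next we show that each multiplicity $n_{ij}$ of $N=N_E$ is controlled. The sheaf $\Sscr_i\otimes L$ has non-zero $H^0$ and no higher cohomology. Therefore $n_{ij}\leq\dim H^q(X,N\otimes L)$, where $q=-j-2a_i$. By Lemma \ref{lem:heart}(4) there is $j_0$, independent of $E$, such that $H^q(X,E\otimes L)=0$ whenever $j\geq j_0$. For such $j$ the space $H^q(X,N\otimes L)$ embeds into $H^{q+1}(X,f^*f_*E\otimes L)$. So $n_{ij}$ is controlled by \eqref{eq:step1}.

For $0\leq j<j_0$ we use descending induction. The summand of $N$ supported on $C_i$ fits into a truncation triangle $N'\to N_i\to N''$. Here $N'$ is built from the $\Tscr_i[l]$ with $l>j$, and $N''$ from those with $l\leq j$. We get an exact sequence
\[
\Hom(\Tscr_i[j],N)\to\Hom(\Tscr_i[j],N'')=\CC^{n_{ij}}\to\Hom(\Tscr_i[j],N'[1]).
\]
Since $E$ is pure and $j\geq0$, we have $\Hom(\Tscr_i[j],E)=0$. So the first term embeds into $\Hom(\Tscr_i[j],f^*f_*E[1])$, whose dimension is controlled by \eqref{eq:step1}. The last term has dimension at most
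\[
\sum_{l>j}n_{il}\dim\Ext^{l+1-j}(\Sscr_i,\Sscr_i).
\]
This is a finite sum, and it is controlled by induction. Hence $n_{ij}$ is controlled.

Finally, by Lemma \ref{lem:heart}(4) only the $j$ in a fixed finite set contribute to the sum in the statement. For each of them $\hom(V,N[j])$ is bounded by a fixed finite linear combination of the $n_{il}$. We conclude by \eqref{eq:counit} and \eqref{eq:step1}.
\end{proof}

\subsection{The central charge}
\begin{proof}[Proof of Theorem \ref{thm:lift}]
By Lemma \ref{lem:estimate} we can choose $\varepsilon>0$ such that
\begin{equation}\label{eq:eps}
\varepsilon|\chi(L,E)|\leq\tfrac1{10}\,m_{\sigma_Y}(f_*E)\quad\text{for all pure }E.
\end{equation}
Define a numerical central charge by
\[
Z(E):=Z_Y(f_*E)+\varepsilon\chi(L,E).
\]
Then $Z(\Tscr_i)=-\varepsilon\,L\cdot C_i<0$, and $\im Z=\im Z_Y\circ f_*$ is non-negative on $\Ascr$. If $E\neq0$ is pure and $\im Z(E)=0$, then $Z_Y(f_*E)=-m_{\sigma_Y}(f_*E)$, and hence
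\begin{equation}\label{eq:phase1}
Z(E)\leq-\tfrac9{10}\,m_{\sigma_Y}(f_*E)<0.
\end{equation}
So $Z$ is a stability function on $\Ascr$. It has the Harder--Narasimhan property, since $\Ascr$ is noetherian and $\im Z$ is discrete. Put $\sigma_\aa:=(Z,\Ascr)$.

We check the support property. The Euler pairing on $K_{num}(X)$ is non-degenerate, so Lemma \ref{lem:estimate} gives a constant $c$ with $\|[E]\|\leq c\,m_{\sigma_Y}(f_*E)$ for all pure $E$. An object of phase $1$ is an extension of a pure object by a null one, both with negative real central charge. For such objects the support property follows from \eqref{eq:phase1}.

Now let $E\in\Ascr$ be semistable of phase less than $1$. Then $E$ is pure. Put $m:=m_{\sigma_Y}(f_*E)$. It suffices to show that $m\leq2|Z(E)|$, for which we use Harder--Narasimhan polygons as in \cite{Bayer}. Let $0=G_0\subset\dots\subset G_s=f_*E$ be the Harder--Narasimhan filtration. The points $w_l:=Z_Y(G_l)$ form a convex path of length $m$ lying to the left of the segment $[0,w_s]$.

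By Lemma \ref{lem:heart}(2) we have $G_l=f_*F_l$ with $F_l\subset E$, and we take $F_s=E$. Each $F_l$ is pure and $m_{\sigma_Y}(G_l)\leq m$. So by \eqref{eq:eps} the difference $Z(F_l)-w_l$ is a real number of absolute value at most $m/10$. Since $E$ is semistable, $Z(F_l)$ lies on or to the right of the segment $[0,Z(E)]$. Hence the horizontal distance from $w_l$ to $[0,w_s]$ is at most $2m/10$. By convexity this distance first increases and then decreases along the path. Therefore
\[
m\leq|w_s|+\tfrac4{10}m\leq|Z(E)|+\tfrac5{10}m,
\]
as required. Thus $\sigma_\aa$ is full, and in particular locally finite.

If $E\in\Ascr$ and $Z_Y(f_*E)=0$, then $E$ is null. So (1) follows from Lemma \ref{lem:heart}(1). Let $\Phi$ be as in (2). It fixes $Z$, and the induced automorphism of $Y$ fixes $\sigma_Y$. If $a_{\rho(i)}=a_i$ for all $i$, then $\Phi$ permutes the $\Tscr_i$ and hence preserves $\Ascr$. The converse follows from (1).
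\end{proof}

\section{Infinitely many inequivalent components}\label{sec:main}

\subsection{Strategy}
We start with an observation of Nordskova.

\begin{lemma}[{\cite[Lemma 2.1(1) and \S2.2]{Nor}}]\label{lem:fix}
If a numerically trivial, possibly semi-linear, autoequivalence fixes a point of a component $\Sigma\subset\Stab(X)$, then it fixes every point of $\Sigma$.
\end{lemma}

Indeed, the fixed locus is closed, and it is open because the central charge map is locally injective.

Suppose that $X$ and a set of generators of $K_{num}(X)$ are defined over $k\subset\CC$. Then $\Phi_\theta$ is numerically trivial for every $\theta\in\Aut(\CC/k)$. For a component $\Sigma$ put
\[
H(\Sigma):=\left\{\theta\in\Aut(\CC/k)\ \middle|\
\begin{array}{l}\Psi\Phi_\theta\text{ fixes }\Sigma\text{ pointwise for some}\\ \text{numerically trivial }\Psi\in\Aut\Dscr^b(X)\end{array}\right\}.
\]
This is a subgroup. A conjugate of $\Psi\Phi_\theta$ by an element of $\Aut\Dscr^b(X)$ is again numerically trivial and $\theta$-semi-linear. Hence \emph{equivalent components have the same group $H(\Sigma)$.}

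To estimate $H(\Sigma)$ we do not need to know all autoequivalences. The following local version of the Bondal--Orlov argument \cite{BO} is enough.

\begin{lemma}\label{lem:localBO}
Let $C_1,\dots,C_r\subset X$ be disjoint smooth rational curves with $K_X\cdot C_i>0$. Suppose that $\Psi\in\Aut\Dscr^b(X)$ satisfies $\Psi(\Sscr_i)\cong\Sscr_{\rho(i)}[s_i]$ for a permutation $\rho$. Then all $s_i$ are equal. Moreover, there is a birational self-map $\psi$ of $X$ which is defined along every $C_i$ and maps it into $C_{\rho(i)}$.
\end{lemma}

\begin{proof}
Let $x\in C_i$. Since $K_X\cdot C_i>0$, the sheaf $\Oscr_x$ is a direct summand of the cokernel of a morphism $\Sscr_i\to\Sscr_i\otimes\omega_X$. The functor $\Psi$ commutes with $-\otimes\omega_X$. Hence $P:=\Psi(\Oscr_x)$ is supported on $C_{\rho(i)}$ and $P\otimes\omega_X\cong P$. As $\omega_X$ is ample on this curve, $P$ has finite support. It is simple and has no negative self-extensions, so $P\cong\Oscr_y[s]$ by \cite[Lemma 4.5]{Huy}. Comparing the lowest non-zero degrees of $\Ext^*(\Sscr_i,\Oscr_x)$ and $\Ext^*(\Sscr_{\rho(i)},\Oscr_y)$ gives $s=s_i$.

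By \cite[Corollary 6.14]{Huy} there are an open neighbourhood $U$ of $x$ and a morphism $\psi:U\to X$ with $\Psi(\Oscr_u)\cong\Oscr_{\psi(u)}[s_i]$ for all $u\in U$. Any two such neighbourhoods meet. So the $s_i$ coincide and the morphisms glue. The resulting map is injective, hence birational.
\end{proof}

\begin{lemma}\label{lem:strategy}
Let $p:X\to B$ be a morphism with connected fibres onto a smooth curve of genus at least $2$, such that every holomorphic $1$-form on $X$ is pulled back from $B$. Let $f:X\to Y\subset\PP^e$ be a curve contraction with $K_X\cdot C_i>0$ for all $i$. Assume that $p$, $f$, the embedding of $Y$ and generators of $K_{num}(X)$ are defined over $k$. Suppose that the point $b:=p(C_1)$ has degree $\delta$ over $k$. Then $\Stab(X)$ has a full component $\Sigma$ with
\[
\delta/|\Aut B|\ \leq\ [\Aut(\CC/k):H(\Sigma)]\ \leq\ \delta.
\]
\end{lemma}

\begin{proof}
Put $a_i=1$ if $p(C_i)=b$, and $a_i=0$ otherwise. Let $\Sigma$ be the component of $\sigma_\aa$. By Theorem \ref{thm:lift}(2) and Lemma \ref{lem:fix}, the group $H(\Sigma)$ contains the stabiliser of $b$ in $\Aut(\CC/k)$, which has index $\delta$.

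Now let $\theta\in H(\Sigma)$, and let $\Psi$ be numerically trivial with $\Psi\Phi_\theta(\sigma_\aa)=\sigma_\aa$. By Theorem \ref{thm:lift}(1), the functor $\Psi\Phi_\theta$ permutes the objects $\Sscr_i[2a_i]$. Since $\Phi_\theta$ permutes the $\Sscr_i$, Lemma \ref{lem:localBO} applies to $\Psi$. It yields a birational map $\psi$, an integer $s$ and a permutation $\rho$ with
\[
\Psi\Phi_\theta(\Sscr_i)\cong\Sscr_{\rho(i)}[s],\qquad 2a_{\rho(i)}=2a_i+s.
\]
Summing over $i$ gives $s=0$. Hence $a_{\rho(1)}=1$, so $\psi$ maps the curve $\theta(C_1)$ into the fibre over $b$.

By our assumptions $p$ is the Stein factorisation of the Albanese map. So $\psi$ covers an automorphism of $B$, and $\theta(b)\in\Aut(B)\cdot b$. Thus the $H(\Sigma)$-orbit of $b$ has at most $|\Aut B|$ elements, which gives the lower bound.
\end{proof}

It remains to find one variety, defined over one field $k$, with contractions as in Lemma \ref{lem:strategy} for which $\delta$ is unbounded.

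\subsection{Construction}
\subsubsection{The threefold}
Let $S$ be the Kummer surface of the square of an elliptic curve over $\QQ$, with a fixed projective embedding over $\overline\QQ$. The graphs of the multiplication maps of the elliptic curve give infinitely many smooth rational curves $R\subset S$, all defined over $\overline\QQ$. Their degrees $d_R$ are unbounded. Indeed, a $(-2)$-curve is determined by its class, and by the Hodge index theorem only finitely many classes of square $-2$ have a given degree.

Let $B\subset S$ be a hyperplane section whose normalised coefficients are algebraically independent over $\overline\QQ$. Let $k_0$ be the field which they generate over $\overline\QQ$. The curve $B$ is smooth of genus at least $3$. For each $R$, the variety of pairs consisting of a point of $R$ and a hyperplane through it is a projective bundle over $R$, hence is irreducible. It follows that $B$ meets $R$ transversally in $d_R$ points, each of degree $d_R$ over $k_0$.

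Let $\Delta\subset S\times B$ be the graph of the inclusion $B\subset S$, and put
\[
\pi:W:=\Bl_\Delta(S\times B)\to S\times B.
\]
Denote the exceptional divisor by $D_\pi$. For $b\in R\cap B$ let $C_{R,b}\subset W$ be the strict transform of $R\times\{b\}$.

\begin{lemma}\label{lem:W}
The curves $C=C_{R,b}$ satisfy $H^0(N_{C/W})=0$ and $K_W\cdot C=1$. For each $R$ there is a globally generated line bundle $A_R$ on $W$, defined over $k_0$, which has degree zero exactly on the curves $C_{R,b}$ with $b\in R\cap B$.
\end{lemma}

\begin{proof}
The normal bundle of $R\times\{b\}$ in $S\times B$ is $\Oscr(-2)\oplus\Oscr$. This curve meets $\Delta$ transversally in one point. So $N_{C/W}$ is the subsheaf of those sections whose value at that point lies in the direction of $\Delta$. It has degree $-3$, whence $K_W\cdot C=1$. Since $B$ is transversal to $R$, the direction of $\Delta$ is not that of the summand $\Oscr$. Therefore $H^0(N_{C/W})=0$.

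Let $S\to S_R$ be the contraction of $R$ to a node, and let $g:W\to S_R\times B$ be the induced morphism. Its fibres have dimension at most one, and $g_*\Oscr_W=\Oscr_{S_R\times B}$ in the derived sense. The curves contracted by $g$ are of three kinds: the fibres of $D_\pi\to\Delta$, the curves $R\times\{b\}$ with $b\notin R$, and the curves $C_{R,b}$. The line bundle
\[
\pi^*(\Oscr_S(1)\boxtimes\Oscr_B)\otimes\Oscr_W(-d_RD_\pi)
\]
has degrees $d_R$, $d_R$ and $0$ on them, respectively. For a morphism such as $g$, a line bundle of non-negative degree on all contracted curves is relatively globally generated \cite[Lemma 3.4.4]{VdB}. We obtain $A_R$ by tensoring with the pullback of a sufficiently ample line bundle on $S_R\times B$.
\end{proof}

\subsubsection{Higher dimensions}
For $n=3$ we put $X:=W$. Now let $n=3+l$ with $l\geq1$. Choose a very ample line bundle $M$ on $W$ such that $K_W+M$ is ample, and consider the bundle of rank one quotients
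\[
u:P:=\PP_W(\Oscr\oplus M^{\oplus l})\to W.
\]
Its tautological class $\xi$ is globally generated. The quotient $\Oscr$ defines a section $W_0\subset P$ with $\xi|_{W_0}=0$ and normal bundle $(M^{-1})^{\oplus l}$.

A curve $\Gamma\not\subset W_0$ satisfies $\xi\cdot\Gamma>0$. This is clear if $\Gamma$ lies in a fibre of $u$. Otherwise some component $u^*M\to\Oscr(\xi)$ of the tautological quotient is non-zero on $\Gamma$, so $\xi\cdot\Gamma\geq u^*M\cdot\Gamma>0$. In particular $\xi$ is nef and big.

Let $q:X\to P$ be the double cover branched along a general member of $|2(l+2)\xi|$. This divisor is smooth and disjoint from $W_0$, and $q^{-1}(W_0)$ consists of two copies of $W$. Since $K_P=-(l+1)\xi+u^*(K_W+lM)$, we have
\[
K_X=q^*\bigl(\xi+u^*(K_W+lM)\bigr).
\]
The class in brackets is the tautological class of an ample vector bundle. So $K_X$ is ample.

\begin{lemma}\label{lem:X}
Let $n\geq3$. The projection $p:X\to B$ has connected fibres, and all holomorphic $1$-forms on $X$ are pulled back from $B$. For each $R$ there is a curve contraction $f_R:X\to Y_R$ whose exceptional curves have positive $K_X$-degree and lie over the points of $R\cap B$.
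\end{lemma}

\begin{proof}
For $n=3$ the first claim is clear, and we take the Stein factorisation of the morphism given by $A_R$.

Let $n\geq4$. The branch divisor meets every fibre of $P\to B$, so the fibres of $p$ are connected. By Kawamata--Viehweg vanishing $H^1(P,\Oscr(-(l+2)\xi))=0$. Hence $h^1(\Oscr_X)=h^1(\Oscr_P)=h^1(\Oscr_B)$.

The class $q^*(\xi+u^*A_R)$ is globally generated. It has degree zero exactly on the two copies of each $C_{R,b}$ in $q^{-1}(W_0)$. The normal bundle of such a copy $C$ is an extension of $(M^{-1}|_C)^{\oplus l}$ by $N_{C/W}$, so it has no sections. Again we take the Stein factorisation.
\end{proof}

\subsection{Infinitely many inequivalent components}

\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $X$ be the smooth projective $n$-fold constructed above, so that $K_X$ is ample if $n\geq4$. Then $\Stab(X)$ has infinitely many connected components which consist of full stability conditions and are pairwise inequivalent under $\Aut\Dscr^b(X)$.
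\end{theorem}

\begin{proof}
Choose a finitely generated extension $k\subset\CC$ of $k_0$ over which $X$, the morphisms to $P$, $W$ and $B$, and generators of $K_{num}(X)$ are defined. This field does not depend on $R$. Since $A_R$ is defined over $k_0$, every $f_R$ is defined over $k$, and we embed $Y_R$ over $k$.

The field $k$ has some finite degree $\kappa$ over a purely transcendental extension of $k_0$. A purely transcendental extension does not change the degree of an algebraic point. So the points of $R\cap B$ have degree at least $d_R/\kappa$ over $k$. By Lemmas \ref{lem:X} and \ref{lem:strategy}, for every $R$ there is a full component $\Sigma_R$ with
\[
\frac{d_R}{\kappa\,|\Aut B|}\ \leq\ [\Aut(\CC/k):H(\Sigma_R)]\ \leq\ d_R.
\]
As the degrees $d_R$ are unbounded, infinitely many different subgroups $H(\Sigma_R)$ occur. The corresponding components are pairwise inequivalent.
\end{proof}

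\subsection{Threefolds with ample canonical class}
Here ordinary automorphisms suffice. Let $g_1,g_2,g_3$ be general binary cubic forms and put $g_0:=-g_1-g_2-g_3$. Then $g_1,g_2,g_3$ are linearly independent and $g_0g_1g_2g_3$ has only simple roots. Define
\[
X_d:=\{g_0(s,t)x_0^d+g_1(s,t)x_1^d+g_2(s,t)x_2^d+g_3(s,t)x_3^d=0\}\subset\PP^3\times\PP^1.
\]

\begin{theorem}\label{thm:ample}
Let $d=2^m$ with $m\geq3$. Then $X_d$ is a smooth threefold with ample canonical class, and $\Stab(X_d)$ has at least $3m+1$ pairwise inequivalent full components.
\end{theorem}

\begin{proof}
Write $X=X_d$. At a singular point we would have $g_jx_j^{d-1}=0$ for all $j$. So exactly one coordinate $x_j$ would be non-zero, and the corresponding $g_j$ would have a double root. Hence $X$ is smooth. The bundle $\omega_X=\Oscr(d-4,1)$ is ample, so $\Aut(X)$ is finite. By the Lefschetz theorems $\Pic(X)=\ZZ^2$, and the even rational cohomology of $X$ comes from $\PP^3\times\PP^1$.

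The positive-dimensional fibres of $X\to\PP^3$ are the curves $\{x\}\times\PP^1$ over the $d^3$ points with $x_0^d=x_1^d=x_2^d=x_3^d$. Up to rescaling the summands, the normal bundle of each of them is the kernel of
\[
(g_1,g_2,g_3):\Oscr_{\PP^1}^{\oplus3}\to\Oscr_{\PP^1}(3),
\]
and this kernel has no sections. So the Stein factorisation $f:X\to Y$ is a curve contraction. Embed $Y$ by the complete linear system of a multiple of $\Oscr(1,0)$.

Let $G$ be the group of numerically trivial automorphisms of $X$. It fixes every line bundle up to isomorphism, so Theorem \ref{thm:lift}(2) applies to its elements. It contains the group $\mu_d^3$ of diagonal transformations, which permutes the $d^3$ curves simply transitively.

For a component $\Sigma$ let $G(\Sigma)\subset G$ be the subgroup fixing $\Sigma$ pointwise. By \cite[Theorem 3.1]{BO}, the group $\Aut\Dscr^b(X)$ is generated by automorphisms, twists by line bundles and the shift. The first normalise $G$ and the others commute with it. So $|G(\Sigma)|$ depends only on the equivalence class of $\Sigma$.

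Choose a chain of subgroups $1=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_{3m}=\mu_d^3$. For each $l$ choose $\aa_l\in\ZZ^{d^3}$ whose level sets are exactly the $U_l$-orbits of curves, and let $\Sigma_l$ be the component of $\sigma_{\aa_l}$. By Theorem \ref{thm:lift}(2) and Lemma \ref{lem:fix}, the group $G(\Sigma_l)$ consists of the elements of $G$ which preserve every $U_l$-orbit. Thus $G(\Sigma_l)\subset G(\Sigma_{l+1})$. The inclusion is strict, because $G(\Sigma_l)\cap\mu_d^3=U_l$. So $\Sigma_0,\dots,\Sigma_{3m}$ are pairwise inequivalent.
\end{proof}

\section{Disconnectedness of $\Stab$ for surfaces}\label{sec:surfaces}

Let $X$ be a smooth projective surface with a divisor $D$ such that
\begin{equation}\label{eq:D}
D^2=0\quad\text{and}\quad D\cdot C>0\text{ for every curve }C\subset X.
\end{equation}
We run the tilting construction of \cite{BrK3,AB} with $D$ in place of an ample class. Each rational slope will give a different component.

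\subsection{Construction}
For a sheaf $F$ of positive rank put $\mu(F):=D\cdot c_1(F)/\rk F$. Since $D$ is nef and integral, Harder--Narasimhan filtrations for $\mu$ exist as usual.

A $\mu$-semistable torsion-free sheaf satisfies Bogomolov's inequality. Indeed, otherwise \cite[Theorem 7.3.3]{HL} gives a subsheaf $F'$ such that $c_1(F')/\rk F'-c_1(F)/\rk F$ lies in the open positive cone. Such a class has positive intersection with $D$, contradicting semistability.

For $t\in\QQ$ choose a $\QQ$-divisor $\beta$ with $D\cdot\beta=t$, and write $\ch^\beta=e^{-\beta}\ch$. Let $\Ascr_t$ be the tilt of the category of coherent sheaves at slope $t$. It consists of the complexes $E$ in degrees $-1$ and $0$ such that $\Hscr^{-1}(E)$ is torsion-free with all Harder--Narasimhan slopes at most $t$, and all slopes of $\Hscr^0(E)$ exceed $t$. Here torsion sheaves have slope $+\infty$. Put
\[
Z_t:=-\ch_2^\beta+\rk+\sqrt{-1}\,D\cdot\ch_1^\beta.
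\]

\begin{lemma}\label{lem:surfstab}
The pair $\sigma_t:=(Z_t,\Ascr_t)$ is a numerical locally finite stability condition.
\end{lemma}

\begin{proof}
We have $\im Z_t\geq0$ on $\Ascr_t$. Suppose that $E\in\Ascr_t$ and $\im Z_t(E)=0$. Then $\Hscr^0(E)$ has finite length by \eqref{eq:D}, and $F=\Hscr^{-1}(E)$ is zero or $\mu$-semistable of slope $t$. In the latter case $D\cdot\ch_1^\beta(F)=0$, so $\ch_1^\beta(F)^2\leq0$ by the Hodge index theorem. Bogomolov's inequality then gives $\ch_2^\beta(F)\leq0$, and so $Z_t(F[1])\leq-\rk F$. Hence $Z_t$ is a stability function.

Next we show that $\Ascr_t$ is noetherian. Let $K_1\subset K_2\subset\dots\subset E$ be a chain in $\Ascr_t$. We may replace $E$ by $E/K_l$ for any $l$. Since $\im Z_t$ is discrete, we may assume that $\im Z_t(K_l)=0$ for all $l$. The subsheaves $\Hscr^{-1}(K_l)\subset\Hscr^{-1}(E)$ and the quotients $\Hscr^0(E/K_l)$ of $\Hscr^0(E)$ stabilise. So after one more replacement each $K_l$ is a sheaf of finite length and $\Hscr^0(E/K_l)=\Hscr^0(E)$. We obtain exact sequences
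\[
0\to\Hscr^{-1}(E)\to\Hscr^{-1}(E/K_l)\to K_l\to0.
\]
The middle term is torsion-free, so it embeds into the double dual of $\Hscr^{-1}(E)$. Thus the lengths of the $K_l$ are bounded.

The Harder--Narasimhan property follows. Since $Z_t$ has discrete image, $\sigma_t$ is locally finite by \cite[Lemma 4.4]{BrK3}.
\end{proof}

Let $\delta$ be the smallest positive value of $D\cdot c_1(L)$ for $L\in\Pic(X)$.

\begin{lemma}\label{lem:slopes}
For every $q\geq2$ there is a $\mu$-semistable torsion-free sheaf of slope $\delta/q$.
\end{lemma}

\begin{proof}
Choose $L$ with $D\cdot c_1(L)=\delta$. For a finite subscheme $\Gamma$ of large length, Serre duality gives $\dim\Ext^1(L\otimes\Iscr_\Gamma,\Oscr_X)\geq q-1$. Take $q-1$ linearly independent classes and form the extension
\[
0\to\Oscr_X^{\oplus(q-1)}\to F\to L\otimes\Iscr_\Gamma\to0.
\]
Suppose that $F'\subset F$ is a proper saturated subsheaf with $\mu(F')>\delta/q$. Then $D\cdot c_1(F')\geq\delta$. The subsheaf $F'':=F'\cap\Oscr_X^{\oplus(q-1)}$ has degree at most $0$, and the image of $F'$ in $L$ has degree at most $\delta$. So equality holds in both cases.

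By \eqref{eq:D} the image is $L\otimes\Iscr_{\Gamma'}$ with $\Gamma'\supset\Gamma$ finite. The quotient $\Oscr_X^{\oplus(q-1)}/F''$ is torsion-free, globally generated and of degree zero, so it is trivial, again by \eqref{eq:D}. It is non-zero because $F'\neq F$. Hence a non-trivial linear combination of our classes vanishes in $\Ext^1(L\otimes\Iscr_{\Gamma'},\Oscr_X)$. But restriction from $\Iscr_\Gamma$ to $\Iscr_{\Gamma'}$ is injective on $\Ext^1(L\otimes-,\Oscr_X)$, since $\Iscr_\Gamma/\Iscr_{\Gamma'}$ has finite length. This is a contradiction.
\end{proof}

\subsection{Infinitely many inequivalent components}

\begin{theorem}\label{thm:surfaces}
Let $X$ be a smooth projective surface with a divisor $D$ satisfying \eqref{eq:D}. Then the stability conditions $\sigma_{\delta/q}$ with $q\geq2$ lie in pairwise distinct components of $\Stab(X)$. If $K_X^2\neq0$, infinitely many of these components are pairwise inequivalent.
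\end{theorem}

\begin{proof}
Let $t=\delta/q$ and let $F$ be as in Lemma \ref{lem:slopes}. Put
\[
v:=[\Oscr_X(D)]-[\Oscr_X],\qquad \nu_t:=v+t\pt\in K_{num}(X)_\QQ.
\]
Since $D^2=0$, we have $\ch(\nu_t)=(0,D,t)$ and
\[
[F(jD)]=[F]+jq\,\nu_t\quad\text{for }j\in\ZZ.
\]
Moreover $Z_{t'}(\nu_t)=t'-t$ for all $t'\in\QQ$. The objects $F(jD)[1]$ lie in $\Ascr_t$ and have real central charge. So they are $\sigma_t$-semistable, and they all have the same mass $|Z_t(F)|$.

Let $\tau=(Z_\tau,\Ascr_\tau)$ lie in the component of $\sigma_t$. Bridgeland's generalised metric is finite on each component \cite[Proposition 8.1]{BrStab}, so $m_\tau\leq c\,m_{\sigma_t}$ for some constant $c$. Hence $Z_\tau(F(jD))$ is bounded in $j$. We conclude that
\begin{equation}\label{eq:nu}
Z_\tau(\nu_t)=0\quad\text{for all $\tau$ in the component of $\sigma_t$.}
\end{equation}
Since $Z_{t'}(\nu_t)\neq0$ for $t'\neq t$, the first claim follows.

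Now assume that $K_X^2\neq0$, and that $\Psi\in\Aut\Dscr^b(X)$ maps the component of $\sigma_t$ to that of $\sigma_{t'}$. Then $Z_{t'}(\Psi\nu_t)=0$ by \eqref{eq:nu}. On $K_{num}(X)$ the map $\Psi$ commutes with the operator $(1-[\omega_X])^2$, which sends $w$ to $\rk(w)K_X^2\pt$. Therefore $\Psi\pt=\pm\pt$.

It follows that $\Psi$ preserves the classes of rank zero, because $\rk(w)=\chi(w,\pt)$. These classes modulo $\ZZ\pt$ form the lattice of numerical divisor classes. On this lattice $\Psi$ induces an isometry, since $\chi(w,w)=-c_1(w)^2$ when $\rk(w)=0$. So $\ch(\Psi v)=(0,D',y)$ with $D'^2=0$ and $y\in\frac12\ZZ$.

The imaginary part of the equation $Z_{t'}(\Psi\nu_t)=0$ reads $D\cdot D'=0$. By the Hodge index theorem $D'$ is proportional to $D$. It has the same divisibility, so $D'\equiv\pm D$. The real part of the equation now gives $t'\in\pm t+\frac12\ZZ$. The numbers $\delta/q$ lie in infinitely many classes for this relation.
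\end{proof}

\begin{corollary}\label{cor:surfaces}
Every smooth projective surface $X_0$ has a blow-up $X$ at finitely many points such that $\Stab(X)$ has infinitely many pairwise inequivalent components. For $X_0=\PP^2$ one can blow up $16$ very general points.
\end{corollary}

\begin{proof}
Let $X_{16}$ be the blow-up of $\PP^2$ in $16$ very general points. Let $h$ be the class of a line and $e_i$ the exceptional classes, and put $D=4h-\sum e_i$. Then $D^2=0$ and $D\cdot e_i=1$.

Nagata \cite{Nagata} proved that a plane curve with multiplicity at least $m\geq1$ at each of the $16$ points has degree greater than $4m$. Consider a curve of degree $d$ with multiplicities $m_i$. As the points are very general, there are such curves for all cyclic permutations of the $m_i$. Applying Nagata's theorem to their union gives $16d>4\sum m_i$. So $D$ satisfies \eqref{eq:D}. Also $K_{X_{16}}^2=-7$.

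In general choose a finite morphism $X_0\to\PP^2$ of degree $l$ with $16l>K_{X_0}^2$, and choose the $16$ points outside its branch locus. The blow-up $X$ of their preimages is finite over $X_{16}$, so the pullback of $D$ satisfies \eqref{eq:D}. Finally $K_X^2=K_{X_0}^2-16l\neq0$, and Theorem \ref{thm:surfaces} applies.
\end{proof}

\begin{remark}
By \eqref{eq:nu}, the central charges on each component in Theorem \ref{thm:surfaces} lie in a proper linear subspace of $\Hom(K_{num}(X),\CC)$. So these components are not full, in contrast with those of Theorems \ref{thm:main} and \ref{thm:ample}.
\end{remark}

\end{document}
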